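# A Cheeger inequality for reconstruction on trees and a converse to the log-Sobolev bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broadcast a reversible continuous-time Markov chain on the binary tree, running it for time $t$ along each edge. For every such chain on a finite set, we locate the transition from reconstruction to non-reconstruction up to a universal constant factor. It occurs at the time needed for every observable to lose a fixed fraction of its information. For symmetric random walks on abelian groups, and more generally for conjugacy-invariant walks, this time is of order $1/\alpha_1$, where $\alpha_1$ is the modified log-Sobolev constant. For these walks the non-reconstruction bound of Gu and Polyanskiy [GP20] is therefore tight up to a universal constant.

These results come from a Cheeger-type inequality. For any reversible channel, the least degree allowing reconstruction lies between $c_\epsilon\theta^{-1/2+\epsilon}$ and $2/\theta$, where $\theta$ is a two-sided contraction coefficient. The constants do not depend on the alphabet, and both exponents are optimal. The same bounds hold for weak recovery in every stochastic block model with equal expected degrees. The main tool is a new inequality for the total correlation of conditionally independent random variables.

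## 1 Introduction

**Reconstruction problems.** Let $\mathcal X$ be a finite set with at least two elements. Let $M$ be a Markov kernel on $\mathcal X$, reversible with respect to a positive distribution $\pi$. On a locally finite tree $T$ with root $\rho$, draw $X_\rho\sim\pi$, and obtain the spin of each other vertex by applying $M$ independently to the spin of its parent. Write $L_h$ for level $h$. The model has *non-reconstruction* if $I(X_\rho;X_{L_h})\to0$, and *reconstruction* otherwise. Let $d_{\rm rec}(M)$ be the least $d\ge2$ for which the $d$-ary tree has reconstruction.

Kesten and Stigum [KS66] proved reconstruction when $d\lambda^2>1$, where $\lambda$ is the second largest eigenvalue in absolute value. This is the threshold for census reconstruction [MP03] and for robust reconstruction [JM04]. It is the true threshold for the binary symmetric channel [BRZ95, EKPS00]. After the large-degree results of [Sly11, MSS23], the preprints [OAI26a, OAI26b] establish the same for the three-state and the ferromagnetic four-state Potts channels. In general, however, $\lambda$ does not determine the threshold [Mos01, Sly11].

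Less is known for arbitrary channels. Mossel and Peres [MP03] decided when $d_{\rm rec}$ is finite. Mézard and Montanari [MM06] characterized reconstruction by a distributional fixed point equation. They also conjectured a variational sufficient condition, which they proved for frustrated kernels. We look for a quantity, defined from a single edge, that controls the threshold from both sides uniformly over all alphabets.

**Strong data processing inequalities.** Let $X\sim\pi$ and $X'\sim M(X,\cdot)$. An *observation* is a channel $U$ from $\mathcal X$ to a finite set. Let $U(X)$ and $U(X')$ be its outputs, generated with independent noise. The input-restricted contraction coefficient is
$$\eta(M)=\eta_{\rm KL}(M,\pi)=\sup_U\frac{I(U(X);X')}{I(U(X);X)}.$$
Such suprema always exclude zero denominators. Gu and Polyanskiy [GP20] proved non-reconstruction whenever
$$\eta(M)\operatorname{br}(T)<1,\tag{1}$$
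where $\operatorname{br}(T)$ is the branching number. Related bounds appear in [EKPS00, FK09].

Neither $\lambda$ nor $\eta$ determines $d_{\rm rec}$, even roughly. Appendix A gives channels with $\lambda\to0$ and $d_{\rm rec}\le4$, and channels with $\eta\ge1/3$ and $d_{\rm rec}\to\infty$. The remedy is to observe both ends of the edge. Define the *two-sided contraction coefficient*
$$\theta(M)=\sup_U\frac{I(U(X);U(X'))}{I(U(X);X)}.$$
By data processing, $\theta\le\eta\le1$. The underlying optimization problem is known as the symmetric or double-sided information bottleneck [FMST01, DOS22].

**Theorem 1 (Cheeger inequality for reconstruction).** *For each $\epsilon\in(0,1/2)$ there is a constant $C_\epsilon$ such that the following hold for every reversible $(M,\pi)$.*

1. *A tree $T$ has non-reconstruction if $C_\epsilon\,\theta(M)^{1/2-\epsilon}\operatorname{br}(T)<1$.*
2. *The $d$-ary tree has reconstruction if $(d+1)d^r\,\theta(M^{2r+1})>2$ for some integer $r\ge0$.*

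*In particular,*
$$C_\epsilon^{-1}\,\theta(M)^{-1/2+\epsilon}\le d_{\rm rec}(M)\le 2/\theta(M).\tag{2}$$

As in Cheeger's inequality, the quadratic gap is unavoidable: neither of the exponents $1/2$ and $1$ can be improved (Appendix A). In continuous time the gap becomes a constant factor.

**Theorem 2.** *There are universal constants $\theta_0,c\in(0,1)$ with the following property. Let $(P_t)_{t\ge0}$ be an irreducible reversible Markov semigroup on a finite set, and put*
$$\tau=\inf\{t:\theta(P_t)\le\theta_0\}.$$
*On the binary tree, the channel $P_t$ has reconstruction for all $t<c\tau$ and non-reconstruction for all $t>\tau$.*

**Log-Sobolev inequalities.** Under a symmetry assumption, one-sided and two-sided contraction are comparable. Call a symmetric kernel $M$, with $\pi$ uniform, *commutative* if some finite group $G$ acts transitively on $\mathcal X$ so that $M$ is $G$-invariant and commutes with every $G$-invariant matrix. Examples are symmetric additive noise on any finite abelian group, symmetric conjugacy-invariant noise on any finite group, and radial kernels on distance-transitive graphs. For all of these, (1) has a converse.

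**Theorem 3.** *For each $\epsilon>0$ there is $c_\epsilon>0$ such that every commutative $M$ satisfies $\theta(M)\ge c_\epsilon\,\eta(M)^{2+\epsilon}$. Consequently*
$$\eta(M)^{-1}\le d_{\rm rec}(M)\le 2c_\epsilon^{-1}\,\eta(M)^{-2-\epsilon}.$$

Let $G$ act transitively on $\mathcal X$. A *conjugacy-invariant walk* is an irreducible chain with generator
$$\mathcal Lf(x)=\sum_{g\in G}\kappa(g)\big(f(gx)-f(x)\big),\qquad \kappa(g)=\kappa(g^{-1})=\kappa(hgh^{-1})\ge0 .$$
Write $\mathcal E(f,g)=-\mathbb E_\pi[g\,\mathcal Lf]$ and $\operatorname{Ent}(f)=\mathbb E_\pi[f\log(f/\mathbb E_\pi f)]$. The modified log-Sobolev constant is $\alpha_1=\inf_{f>0}\mathcal E(f,\log f)/\operatorname{Ent}(f)$.

**Theorem 4.** *There is a universal $c>0$ such that, for every conjugacy-invariant walk, the channel $P_t$ on the binary tree has reconstruction for $t<c/\alpha_1$ and non-reconstruction for $t>(\log2)/\alpha_1$.*

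The non-reconstruction half follows from (1). The new statement is the converse.

**Applications.** Consider the stochastic block model with parameters $(M,\pi,d)$. Each $v\in[n]$ has an independent spin $\sigma_v\sim\pi$, and each pair $uv$ is an edge independently with probability $dM(\sigma_u,\sigma_v)/(n\pi(\sigma_v))$. This covers every block model whose communities have the same expected degree. We say that *weak recovery* is possible if from the graph one can construct, possibly with extra randomness, a set $S\subset[n]$ such that for some $x$,
$$\limsup_{n\to\infty}\frac1n\,\mathbb E\Big|\sum_{v\in S}\big(\mathbf 1\{\sigma_v=x\}-\pi(x)\big)\Big|>0 .$$
There is no restriction on running time.

**Theorem 5.** *Weak recovery is impossible if $C_\epsilon\,d\,\theta(M)^{1/2-\epsilon}<1$, and possible if $d\,\theta(M)>2$.*

We have not optimized the constants, and our results do not give exact thresholds for particular channels. We do not know whether the exponent $2$ in Theorem 3 can be lowered to $1$.

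**Organization.** Section 2 introduces a measure of the information in an observation and proves the total correlation inequality. Section 3 shows that this measure contracts along an edge, which gives Theorem 1(1). Section 4 proves Theorem 1(2) and Theorem 2. Section 5 proves Theorems 3 and 4, and Section 6 proves Theorem 5. The examples are in Appendix A.

## 2 An inequality for total correlation

The channel $M$ plays no role in this section. We use the same letter for an observation and for its output on input $X$, and abbreviate $I(U)=I(U;X)$. Unless stated otherwise, the observations in one expression are conditionally independent given $X$. We write $U^n$ for the observation consisting of $n$ such copies of $U$.

Fix $p\in(1,2)$ and put $\beta=p-1$. The symbols $\lesssim$, $\gtrsim$, $\asymp$ hide positive constants that depend only on $p$.

**Definition 6.** For an observation $U$, let
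$$\|U\|=\sup_R\frac{I(U;R)}{I(R)^{\beta/p}},$$
where $R$ ranges over all observations.

Since $I(U;R)\le I(R)\le H(X)$, and since $R=X$ is allowed,
$$I(U)\,H(X)^{-\beta/p}\le\|U\|\le H(X)^{1/p}.\tag{3}$$

The total correlation of $U_1,\dots,U_n$ is the relative entropy of their joint law with respect to the product of the marginals. It equals
$$\operatorname{TC}(U_1,\dots,U_n)=\sum_iI(U_i;U_1,\dots,U_{i-1})=\sum_iI(U_i)-I(U_1,\dots,U_n;X).$$

**Theorem 7.** *For every law of $X$ and all observations $U_1,\dots,U_D$,*
$$\operatorname{TC}(U_1,\dots,U_D)\lesssim\big(\|U_1\|+\dots+\|U_D\|\big)^p .$$

Informally, dependence among observations is always witnessed by one further observation $R$ that carries little information about $X$. There are two difficulties. The $U_i$ may carry far more information than they share. Also, mutual information cannot in general be extracted as a random variable [GK73].

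### 2.1 A copy lemma

Define
$$\psi_U(n)=I(U)-\frac{I(U^n)}n=\frac1n\sum_{i=0}^{n-1}I(U;U^i).$$
Thus $n\psi_U(n)$ is the total correlation of $n$ copies of $U$. The function $\psi_U$ is non-decreasing, with $\psi_U(1)=0$ and limit $I(U)$. It satisfies
$$\psi_{U^k}(n)=k\big(\psi_U(kn)-\psi_U(k)\big).\tag{4}$$

Let $\psi_U(n|R)$ be the same quantity computed under the posterior law of $X$ given $R$, averaged over $R$. It is non-negative and non-decreasing, and it also satisfies (4). Since $I(U;X|R)=I(U)-I(U;R)$,
$$\psi_U(n|R)=\psi_U(n)-I(U;R)+I(U^n;R)/n.\tag{5}$$
In particular,
$$I(U;R)\le\psi_U(n)+I(R)/n.\tag{6}$$

The next inequality is the one behind the non-Shannon inequality of Zhang and Yeung [ZY98].

**Lemma 8.** *Let $A,A',S,Z$ be arbitrary finite random variables with $I(S;Z|A,A')=0$. Then*
$$I(A;A')\le I(A;A'|S)+I(A;A'|Z)+I(S;Z).$$

*Proof.* Expanding in entropies gives the identity
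$$\begin{aligned}&I(A;A')-I(A;A'|S)-I(A;A'|Z)+I(A;A'|S,Z)\\&\qquad=I(S;Z)-I(S;Z|A)-I(S;Z|A')+I(S;Z|A,A').\end{aligned}$$
The last term vanishes, and conditional mutual informations are non-negative. ∎

For two copies $A,A'$ of $U$, put
$$J(U,Z)=I(A;A')-I(A;A'|Z)=2I(U;Z)-I(U^2;Z).$$
For an observation $W$, let $K_W$ be the Markov kernel on $\mathcal X$ that applies $W$ and then samples from the posterior. For a kernel $K$ on $\mathcal X$, the observation $KU$ applies $K$ first and then $U$.

We combine Lemma 8 with the pigeonhole argument used in pinning lemmas [Mon08].

**Lemma 9.** *Let $U$ be an observation, let $W=U^2$, and let $N\ge1$ be an integer. There is $m\in\{0,\dots,N-1\}$ such that $S=K_W(U^m)$ satisfies*
$$I(S)\le4\psi_U(2N),\tag{7}$$
$$J(U,Z)\le I(S;Z)+2\psi_U(2N)/N\quad\text{for every observation }Z,\tag{8}$$
$$2\psi_U(2)\le I(S;U^N)+4\psi_U(2N)/N.\tag{9}$$

*Proof.* Write $W=(A,A')$ and $g(i)=I(U;U^i)$. As $g$ is non-decreasing, $g(N)\le2\psi_U(2N)$. The increments $g(m+1)-g(m)=I(A;A'|U^m)$, for $m<N$, sum to $g(N)$. Choose $m$ with
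$$I(A;A'|U^m)\le2\psi_U(2N)/N.$$
Generate $S$ from this same $W$, using fresh randomness. Then $(W,S)$ has the law of $(W,U^m)$. Hence
$$I(S)\le I(S;W)=I(A;U^m)+I(A';U^m|A)\le g(m)+g(m+1)\le 2g(N),$$
which gives (7). Also $I(A;A'|S)\le2\psi_U(2N)/N$.

Any further observation $Z$ is conditionally independent of $S$, both given $X$ and given $W$. Lemma 8 therefore gives (8). For (9), take $Z=U^m$ in (8) and use $I(A;A')=2\psi_U(2)$. ∎

The point of (7) is that it bounds $I(S)$ by the information that copies of $U$ share, rather than by $I(U)$.

### 2.2 Identically distributed observations

**Proposition 10.** *For every observation $U$,*
$$\|U\|^p\asymp\sup_{n\ge1}\frac{\psi_U(n)}{n^\beta}.$$

*Proof.* Write $\psi=\psi_U$, and let $a$ be the supremum. Both sides vanish if $I(U)=0$, so assume $a>0$.

Let $s=I(R)$. If $s\le a$, then $I(U;R)\le s\le a^{1/p}s^{\beta/p}$. If $s>a$, then (6) with $n=\lceil(s/a)^{1/p}\rceil$ gives $I(U;R)\le3a^{1/p}s^{\beta/p}$. So $\|U\|^p\lesssim a$.

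The converse takes several steps. Step 0 selects a scale $n$ and an observation $R$. Step 1 shows that $R$ carries little information, and Step 2 shows that it removes the dependence among $n$ copies of $U$. Step 3 concludes.

**Step 0.** Fix a power of two $N$ so large that, with $h=\log_2(2N)$,
$$4hN^{\beta-1}\le1/2 .$$
Fix an integer $j$ with $2^j\ge8N$. Both choices depend only on $p$.

Let $n$ maximize $\psi(n)/n^\beta$ among powers of two. A maximizer exists because $\psi$ is bounded, and $\psi(n)/n^\beta\ge a/2$ by monotonicity. Put $L=N^jn$. Then
$$\psi(2NL)\le(2N^{j+1})^\beta\,\psi(n).\tag{10}$$

Let $R$ be an observation maximizing
$$I(U^L;R)-I(R)/N.\tag{11}$$
This objective is the expectation of a continuous function of the posterior of $X$ given $R$. By compactness and Carathéodory's theorem, it has a maximizer with finitely many outputs.

**Step 1.** The maximum in (11) is non-negative. Applying (6) to $U^L$ and using (4),
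$$I(R)\le N\,I(U^L;R)\le NL\,\psi(2NL)+I(R)/2 .$$
Thus
$$I(R)\le2NL\,\psi(2NL)\lesssim n\psi(n).\tag{12}$$
By (5) and the first inequality in (12),
$$\psi(L|R)\le\psi(2NL|R)\le2\psi(2NL).\tag{13}$$

**Step 2.** Let $k$ satisfy $Nk\le L$. For each value of $R$, apply Lemma 9 to $U^k$ under the corresponding posterior. This defines a variable $S$ generated from $(X,R)$. The pair $(R,S)$ is again an observation, so maximality in (11) gives
$$I(S;U^L|R)\le I(S;X|R)/N .$$
Combining this with the averages of (7) and (9) over $R$, we get
$$\psi_{U^k}(2|R)\le\frac4N\,\psi_{U^k}(2N|R).$$
By (4), this says
$$\psi(2k|R)-\psi(k|R)\le\frac4N\big(\psi(2Nk|R)-\psi(k|R)\big).$$

Let $\ell$ be a power of two with $N\ell\le L$, and sum over powers of two $k<\ell$. The left side telescopes to $\psi(\ell|R)$. On the right, each dyadic increment of $\psi(\cdot|R)$ below $N\ell$ occurs at most $h$ times. Therefore
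$$\psi(\ell|R)\le\frac{4h}N\,\psi(N\ell|R).\tag{14}$$

**Step 3.** Apply (14) $j$ times, then use (13) and (10):
$$\psi(n|R)\le\Big(\frac{4h}N\Big)^j\,2\,(2N^{j+1})^\beta\,\psi(n)\le2^{-j}\cdot4N\psi(n)\le\frac{\psi(n)}2 .$$
By (5), $I(U;R)\ge\psi(n)/2$. Together with (12), this gives
$$\|U\|\gtrsim\frac{\psi(n)}{(n\psi(n))^{\beta/p}}=\Big(\frac{\psi(n)}{n^\beta}\Big)^{1/p}\gtrsim a^{1/p}.\qquad∎$$

### 2.3 General observations

*Proof of Theorem 7.* Let $\Phi(n_1,\dots,n_D)$ be the total correlation of a family containing $n_i$ copies of $U_i$ for each $i$. Adding a copy of $U_i$ increases $\Phi$ by the mutual information between that copy and the existing family. Hence $\Phi$ is convex in each coordinate separately.

Let $N_1,\dots,N_D$ be independent Poisson variables with mean $1$. Jensen's inequality, applied one coordinate at a time, gives
$$\Phi(1,\dots,1)\le\mathbb E\,\Phi(N_1,\dots,N_D).$$

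Let $V$ be the observation that picks $i\in[D]$ uniformly and outputs $(i,U_i)$. Then $I(V;R)=D^{-1}\sum_iI(U_i;R)$, so $D\|V\|\le\sum_i\|U_i\|$. Given $N=\sum_iN_i$, the vector $(N_i)$ is multinomial, so the conditional mean of $\Phi$ is the total correlation of $N$ copies of $V$. By Proposition 10,
$$\mathbb E\,\Phi(N_1,\dots,N_D)\lesssim\|V\|^p\,\mathbb EN^p\le2(D\|V\|)^p.\qquad∎$$

**Corollary 11.** *For all observations,*
$$\|(U_1,\dots,U_D)\|\lesssim\|U_1\|+\dots+\|U_D\|,\tag{15}$$
$$I(U;Z)\lesssim\|U\|\,\|Z\|^\beta.\tag{16}$$

*Proof.* Let $W=(U_1,\dots,U_D)$. The total correlation of $n$ copies of $W$ is at most that of their $nD$ components. Hence $n\psi_W(n)\lesssim(n\sum_i\|U_i\|)^p$, and Proposition 10 gives (15).

For (16), we may assume by (3) that $\|U\|$ and $\|Z\|$ are positive. Put $k=\|Z\|/\|U\|$. Let $V$ output $U$ with probability $k/\lceil k\rceil$ and a blank symbol otherwise. Apply Theorem 7 to $Z$ and $\lceil k\rceil$ copies of $V$:
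$$k\,I(U;Z)=\lceil k\rceil\,I(V;Z)\le\operatorname{TC}(Z,V,\dots,V)\lesssim(\|Z\|+k\|U\|)^p=(2\|Z\|)^p .$$
Divide by $k$. ∎

## 3 Non-reconstruction on arbitrary trees

We now prove Theorem 1(1). Write $\theta=\theta(M)$ and
$$B(U,V)=I(U(X);V(X'))=I(U;MV).$$
By reversibility, $B$ is symmetric. The mixture $(1-t)U+tV$ denotes the observation that tosses a coin, applies $U$ or $V$ accordingly, and outputs the coin with the result. Both $I(\cdot)$ and $B(\cdot,V)$ are affine under such mixtures.

Applying the definition of $\theta$ to $\frac12U+\frac12V$ gives
$$B(U,V)\le\theta\,\big(I(U)+I(V)\big).\tag{17}$$

**Proposition 12 (Strong data processing for $\|\cdot\|$).** *For every observation $W$,*
$$\|MW\|\lesssim\theta^{\beta^2/p}\,\|W\|.$$

*Proof.* Let $\gamma=\beta/p<1/2$. Take observations $R,R'$ with $I(R)=s$ and $I(R')=s'$. By data processing and (17), $B(R,R')$ is at most both $\min(s,s')$ and $2\theta\max(s,s')$. Therefore
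$$B(R,R')\le\min(s,s')^{1-\gamma}\big(2\theta\max(s,s')\big)^\gamma\le(2\theta)^\gamma s^{1-\gamma}(s')^\gamma,$$
where the last step uses $\gamma\le1-\gamma$. Taking the supremum over $R'$,
$$\|MR\|\le(2\theta)^\gamma I(R)^{1/p}.$$
Now symmetry of $B$ and (16) give
$$I(MW;R)=I(W;MR)\lesssim\|W\|\,\|MR\|^\beta\lesssim\theta^{\gamma\beta}\,\|W\|\,I(R)^{\beta/p}.\qquad∎$$

*Proof of Theorem 1(1).* Choose $p\in(1,2)$ with $\beta^2/p=1/2-\epsilon$. Let $\Pi$ be a cutset, meaning a finite antichain that meets every infinite ray from the root. For a vertex $u$ not strictly below $\Pi$, let $W_u$ be the observation of $X_u$ given by the spins of $\Pi$ in the subtree of $u$.

By (15) and Proposition 12, for $u\notin\Pi$,
$$\|W_u\|\le\Lambda\sum_{v\text{ child of }u}\|W_v\|,\qquad\Lambda=C_\epsilon\theta^{1/2-\epsilon}.$$
Iterating this and using both halves of (3),
$$I(X_\rho;X_\Pi)\le H(X)\sum_{v\in\Pi}\Lambda^{|v|},$$
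where $|v|$ is the depth of $v$. When $\Lambda\operatorname{br}(T)<1$, the infimum of this sum over cutsets is zero, by the cutset definition of the branching number [Lyo90]. Finally, $I(X_\rho;X_{L_h})\le I(X_\rho;X_\Pi)$ for all large $h$. ∎

**Remark 13.** This last argument is the scheme of [EKPS00, GP20]: subadditivity at vertices and contraction along edges. Gu and Polyanskiy ask how small the contraction coefficient can be made by changing the subadditive $f$-information. The functional $\|\cdot\|$ is not an $f$-information, and it is subadditive only up to a constant. In return, by (2), it finds the threshold of every reversible channel up to a polynomial.

## 4 Reconstruction on regular trees

We prove Theorem 1(2) by following the Bethe functional of Mézard and Montanari [MM06] along two monotone runs of belief propagation. The first run uses side information and the second does not. Monotonicity of a potential along density evolution is also used in coding theory [KYMP14].

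### 4.1 The Bethe functional

In this section observations may have general output spaces. We identify an observation with the law of its posterior, which is a probability measure on the simplex with barycenter $\pi$. Write $V\preceq V'$ if $V$ can be simulated from $V'$. This is the convex order on posterior laws. It is closed under weak limits, and monotone sequences converge.

If $V\preceq V'$ and $Z\preceq Z'$, then
$$B(V',Z')-B(V,Z')-B(V',Z)+B(V,Z)\ge0.\tag{18}$$
Indeed, apply $V'$ to $X$ and $Z'$ to $X'$, and generate $V$ from $V'$ and $Z$ from $Z'$. The left side is $I(V';Z'|V)-I(V';Z|V)$, which is non-negative by data processing.

Run the stationary chain on the $(d+1)$-regular tree. Consider the ball of radius $r$ around a vertex $o$. Exactly $D=(d+1)d^r$ edges $u_iv_i$ leave it, with $u_i$ inside. Fix an observation $U$, and let $Y_0=U(X_o)$. Given another observation $W$, let $Y_i=W(X_{v_i})$ for $1\le i\le D$. Define
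$$F_U(W)=\operatorname{TC}(Y_0,Y_1,\dots,Y_D)-\frac D2B(W,W).$$
Let $\mathrm{BP}_U(W)$ be the observation of $X_{u_1}$ given by $(Y_0,Y_2,\dots,Y_D)$. It is monotone in $U$ and in $W$. We write $F_0$ and $\mathrm{BP}_0$ when $U$ is trivial.

Both $F_U$ and $\mathrm{BP}_U$ are weakly continuous in $W$. To see this, note that the density $z$ of any collection of the $Y_i$, relative to the product of their marginals, is a polynomial in their individual posteriors. Total correlations are integrals of the continuous function $z\log z$. A continuous test function $\varphi$ of the new posterior is integrated as $z\varphi$, which extends continuously by $0$ where $z=0$.

**Lemma 14.** *Let $W'=\mathrm{BP}_U(W)$. If $W\preceq W'$ or $W'\preceq W$, then $F_U(W')\ge F_U(W)$.*

*Proof.* Let $W_t=(1-t)W+tW'$ and $Z_t=\mathrm{BP}_U(W_t)$. We have
$$\operatorname{TC}(Y_0,\dots,Y_D)=\operatorname{TC}(Y_0,Y_2,\dots,Y_D)+I(Y_1;Y_0,Y_2,\dots,Y_D).$$
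If $V$ is used at $v_1$ and $W_t$ at the other $v_i$, the last term is $B(V,Z_t)$. The total correlation is affine in the observation at each $v_i$, and the automorphisms fixing $o$ act transitively on the $v_i$. Hence
$$\frac d{dt}F_U(W_t)=D\big[B(W',Z_t)-B(W,Z_t)-B(W',W_t)+B(W,W_t)\big].$$
If $W\preceq W'$, then $W\preceq W_t\preceq W'\preceq Z_t$. If $W'\preceq W$, all these relations are reversed. In both cases the derivative is non-negative by (18). ∎

*Proof of Theorem 1(2).* Assume non-reconstruction. Fix $U$, let $W_0=M^rU$, and put $b=B(W_0,W_0)$. Thus $b$ is the mutual information between two applications of $U$ at distance $2r+1$. We must show that $Db\le2I(U)$.

With $W=W_0$, each $I(Y_0;Y_i)$ equals $b$. So the total correlation is at least $Db$, and
$$F_U(W_0)\ge Db/2 .$$
The component $Y_0$ of $\mathrm{BP}_U(W_0)$ is a copy of $W_0$. Therefore the iterates $\mathrm{BP}_U^h(W_0)$ increase to a fixed point $W_*$ of $\mathrm{BP}_U$. By Lemma 14 and continuity, $F_U(W_*)\ge Db/2$.

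Now remove the side information:
$$F_0(W_*)=F_U(W_*)-I(Y_0;Y_1,\dots,Y_D)\ge Db/2-I(U).$$
Since $\mathrm{BP}_0(W_*)\preceq\mathrm{BP}_U(W_*)=W_*$, the iterates $\mathrm{BP}_0^h(W_*)$ decrease.

Deleting the edge $u_1v_1$ leaves a $d$-ary tree rooted at $u_1$. The $h$-th iterate observes a cutset of this tree lying at depth at least $h$, so it can be simulated from level $h$. By non-reconstruction, the iterates converge to the trivial observation, at which $F_0=0$. Lemma 14 now gives $F_0(W_*)\le0$. Hence $Db\le2I(U)$. ∎

The upper bound in (2) follows by taking $r=0$ and $d=\lfloor2/\theta\rfloor$.

**Remark 15.** For deterministic $U$, the inequality $Db\le2I(U)$ is known for factors of i.i.d.; see [Bow10, BS18] for $r=0$ and [GH17] for all $r$. The proof above assumes only non-reconstruction, and for noisy $U$ it has $I(U)$ in place of the entropy of $U$.

### 4.2 Continuous time

*Proof of Theorem 2.* The function $t\mapsto\theta(P_t)$ is non-increasing. Indeed, $B(U,U)$ for the channel $P_{t+2s}$ equals $B(P_sU,P_sU)$ for the channel $P_t$, and $I(P_sU)\le I(U)$.

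Choose $\theta_0\in(0,1)$ with $2C_{1/4}\,\theta_0^{1/4}<1$. For $t>\tau$, Theorem 1(1) gives non-reconstruction. Next choose $r$ with $3\cdot2^r\theta_0>2$. For $t<\tau/(2r+1)$ we have $\theta(P_t^{2r+1})>\theta_0$, so Theorem 1(2) gives reconstruction. ∎

## 5 Commutative channels and log-Sobolev constants

This section proves Theorems 3 and 4. We take $\beta<1/2$, and all sums over $k,\ell,n$ run over powers of two. By the definition of $J$, for every power of two $K$,
$$I(U;Z)=\frac{I(U^K;Z)}K+\sum_{k<K}\frac{J(U^k,Z)}{2k}.\tag{19}$$

### 5.1 Comparison of the two contraction coefficients

We first replace $I(V)$ by $\|V\|^p$ in the definition of $\theta$. No symmetry is needed for this.

**Lemma 16.** *For every reversible $M$ and every observation $V$,*
$$B(V,V)\lesssim\theta^{1-2\beta}\,\|V\|^p .$$

*Proof.* We may assume $\theta>0$. Put $a=\|V\|^p$, and let $K$ be the power of two in $[1/\theta,2/\theta)$. For $k<K$, let $S_k$ be given by Lemma 9 for the observation $V^k$, with $N=K$. By (7), (4) and Proposition 10,
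$$I(S_k)\le4\psi_{V^k}(2K)\lesssim a\,k^{1+\beta}K^\beta .$$
Inserting (8) into (19) gives, for every $Z$,
$$I(V;Z)\lesssim\frac{I(V^K;Z)}K+\sum_{k<K}\frac{I(S_k;Z)}k+aK^{2\beta-1}.\tag{20}$$

First take $Z=MS_\ell$ with $\ell<K$. Using $I(V^K;Z)\le I(S_\ell)$, (17), and $\theta\le2/K$, we get
$$\begin{aligned}B(V,S_\ell)&\lesssim\frac{I(S_\ell)}K+\frac1K\sum_{k<K}\frac{I(S_k)+I(S_\ell)}k+aK^{2\beta-1}\\&\lesssim a\big(\ell^{1+\beta}K^{\beta-1}+K^{2\beta-1}\big).\end{aligned}$$
Hence $\sum_{\ell<K}B(V,S_\ell)/\ell\lesssim aK^{2\beta-1}$.

Next take $Z=MV$ in (20), so that $I(S_k;Z)=B(V,S_k)$. By (16), (15) and Proposition 12,
$$I(V^K;MV)\lesssim\|MV\|\,\|V^K\|^\beta\lesssim aK^\beta .$$
So all three terms of (20) are $\lesssim aK^{2\beta-1}$. ∎

*Proof of Theorem 3.* Write $\eta=\eta(M)$ and assume $\eta>0$. We regard $X'$ as an observation of $X$.

**Step 0.** Choose an observation $V$ with $I(V;X')\ge\frac\eta2I(V)>0$. Replace it by the observation that draws $g\in G$ uniformly and outputs $(g,V(gX))$. Since $(gX,gX')$ has the law of $(X,X')$, neither mutual information changes.

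Now moving the input by an element of $G$ only permutes the outputs of $V$. The same holds for every power $W$ of $V$. Hence
$$K_W(x,y)=\sum_w\frac{W(w|x)W(w|y)}{\sum_zW(w|z)}$$
is $G$-invariant, and so it commutes with $M$.

**Step 1.** Letting $K\to\infty$ in (19),
$$\sum_k\frac{J(V^k,X')}{2k}=I(V;X')\ge\frac\eta2I(V).$$
On the other hand, by Proposition 10 and (4),
$$\sum_k\frac{\|V^k\|^p}k\lesssim\sum_nn^{-\beta}\sum_k\big(\psi_V(kn)-\psi_V(k)\big)\le I(V)\sum_nn^{-\beta}\log_2n\lesssim I(V).$$
So for some $k$, the observation $U=V^k$ satisfies
$$J(U,X')\gtrsim\eta\,\|U\|^p>0.\tag{21}$$

**Step 2.** Apply Lemma 9 to $U$. The error term in (8) is $\lesssim N^{\beta-1}\|U\|^p$. We can therefore choose $N$ with $2\le N\lesssim\eta^{-1/(1-\beta)}$ so that this error is at most half of $J(U,X')$. With $W=U^2$ and $S=K_W(U^m)$, reversibility gives
$$I(MS)=I(S;X')\gtrsim\eta\,\|U\|^p .$$
By Step 0, $MS=K_WM(U^m)$. This observation is generated from $W$, and its joint law with $W$ is that of $W(X)$ and $U^m(X')$. So
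$$I(MS)\le B(U^2,U^m)\le B(U^N,U^N).$$

**Step 3.** By Lemma 16 and (15), $B(U^N,U^N)\lesssim\theta^{1-2\beta}N^{1+\beta}\|U\|^p$. Combining this with Step 2,
$$\theta^{1-2\beta}\gtrsim\eta\,N^{-1-\beta}\gtrsim\eta^{2/(1-\beta)}.$$
Taking $\beta$ small gives $\theta\ge c_\epsilon\eta^{2+\epsilon}$. The bounds on $d_{\rm rec}$ follow from (1) and (2). ∎

### 5.2 Conjugacy-invariant walks

*Proof of Theorem 4.* We use the standard identities
$$\eta(P_t)=\sup_{f>0}\frac{\operatorname{Ent}(P_tf)}{\operatorname{Ent}(f)},\qquad\frac d{dt}\operatorname{Ent}(P_tf)=-\mathcal E(P_tf,\log P_tf);$$
see [GP20, Section 1]. They give $\eta(P_t)\le e^{-\alpha_1t}$. So (1) yields non-reconstruction for $t>(\log2)/\alpha_1$.

For the converse, write
$$\mathcal E(f,\log f)=\frac12\sum_g\kappa(g)\,\mathbb E\Big[\big(f(gX)-f(X)\big)\log\frac{f(gX)}{f(X)}\Big].$$
This is convex in $f$. Since $\kappa$ is conjugacy-invariant, it is unchanged when $f$ is replaced by a translate $f(h\,\cdot)$. As $P_tf$ is an average of translates of $f$, we get $\mathcal E(P_tf,\log P_tf)\le\mathcal E(f,\log f)$. Integrating in time and optimizing over $f$,
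$$\eta(P_t)\ge1-\alpha_1t .$$

The kernel $P_t$ is symmetric and $G$-invariant. It is an average of the permutation matrices of the action, so it commutes with every $G$-invariant matrix. By Theorem 3, there is a universal $c_1>0$ with $\theta(P_t)\ge c_1$ for all $t\le1/(2\alpha_1)$. Choose $r$ with $3\cdot2^rc_1>2$. Theorem 1(2) gives reconstruction for $t\le1/((4r+2)\alpha_1)$. ∎

## 6 Stochastic block model

We prove Theorem 5. Impossibility uses the reduction to trees of Mossel, Neeman and Sly [MNS15]. Possibility adapts the exhaustive search argument of Banks et al. [BMNN16] to labelings that are noisy observations of the spins. Denote the graph by $\Gamma$.

### 6.1 Impossibility of weak recovery

Assume $C_\epsilon d\,\theta^{1/2-\epsilon}<1$. A Galton–Watson tree with Poisson$(d)$ offspring is almost surely either finite or of branching number $d$ [Lyo90]. By Theorem 1(1), it almost surely has non-reconstruction.

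Fix $h$. The ball of radius $h$ around vertex $1$, with its spins, converges in law to the broadcast model on the first $h$ levels of this tree. Reveal $\Gamma$ and the spins of all vertices at distance at least $h$ from vertex $1$. With high probability these include vertex $2$.

The posterior of the hidden spins is the tree posterior, reweighted by the probabilities of the non-edges. The number of hidden vertices is bounded in probability. For a hidden vertex $u$, the non-edges contribute
$$\prod_{w\not\sim u}\Big(1-\frac{dM(\sigma_u,\sigma_w)}{n\pi(\sigma_w)}\Big)=e^{-d}+o(1)$$
for every value of $\sigma_u$, because the empirical law of the revealed spins tends to $\pi$. So the reweighting is negligible.

Letting $n\to\infty$ and then $h\to\infty$ gives $I(\sigma_1;\Gamma,\sigma_2)\to0$. By symmetry and the chain rule, $I(\sigma_1,\sigma_2;\Gamma)\to0$. Thus the posterior of $(\sigma_1,\sigma_2)$ tends to $\pi\otimes\pi$ in expected total variation. Expanding the square, every set $S$ constructed from $\Gamma$ satisfies
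$$\mathbb E\Big(\sum_{v\in S}\big(\mathbf 1\{\sigma_v=x\}-\pi(x)\big)\Big)^2=o(n^2).$$

### 6.2 Weak recovery by exhaustive search

Assume $d\theta>2$, and choose $U$ with $dB(U,U)>2I(U)$. Let $\nu$ be the law of $U(X)$, with support $\mathcal Y$. Let $Q$ be the law of $(U(X),U(X'))$. Fix a small $\delta>0$.

Call $y\in\mathcal Y^n$ *good* if, for all $a,b\in\mathcal Y$, the number of vertices labeled $a$ is within $\delta n$ of $n\nu(a)$, and the number of ordered adjacent pairs labeled $(a,b)$ is within $\delta n$ of $dnQ(a,b)$. This depends only on $y$ and $\Gamma$. Call $y$ *blind* if, for all $a$ and $x$,
$$\Big|\sum_{v:y_v=a}\big(\mathbf 1\{\sigma_v=x\}-\pi(x)\big)\Big|\le\delta n .$$

Draw $y_v=U(\sigma_v)$ independently. By the law of large numbers, with high probability this labeling is good and has conditional probability $e^{-nH(U|X)+o(n)}$ given $(\sigma,\Gamma)$. So with high probability there are at least $e^{nH(U|X)-o(n)}$ good labelings.

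Next fix $\sigma$ and a blind labeling $y$ whose class sizes are as required for goodness. The edge counts between its classes are independent sums of independent Bernoulli variables. Their means are $dn(\nu(a)\nu(b)+O(\delta))$ for $a\ne b$, and half of this for $a=b$. By the Chernoff bound, for large $n$ the probability that $y$ is good is at most
$$\exp\Big(-\frac{dn}2D(Q\|\nu\otimes\nu)+o_\delta(1)n\Big),$$
where $o_\delta(1)\to0$ as $\delta\to0$. Note that $D(Q\|\nu\otimes\nu)=B(U,U)$.

There are at most $e^{n(H(U)+o_\delta(1))}$ labelings with these class sizes. So the expected number of good blind labelings is at most
$$\exp\Big(n\Big[H(U|X)+I(U)-\frac d2B(U,U)+o_\delta(1)\Big]\Big).$$
For small $\delta$ this is exponentially smaller than $e^{nH(U|X)}$. By Markov's inequality, a uniformly chosen good labeling is not blind with high probability. Taking $S$ to be one of its classes, chosen uniformly, achieves weak recovery. ∎

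## Appendix A. Examples

**The exponent $1$.** For the binary symmetric channel with eigenvalue $\lambda$, it is classical that $\eta=\lambda^2$. Taking $U$ to be the identity gives $\theta\ge\lambda^2/(2\log2)$. By (1), $d_{\rm rec}\ge1/(2\theta\log2)$. So the upper bound in (2) is sharp up to a constant.

**The exponent $1/2$.** The next proposition shows that the lower bound in (2) fails with any exponent larger than $1/2$. By (2), its channels have $d_{\rm rec}\to\infty$ as $d\to\infty$, so it also shows that Theorem 3 fails without commutativity. The construction uses rare states, as in [Mos01].

**Proposition 17.** *For every $d\ge48$ there is a reversible three-state channel with $\theta\le480/d^2$, $d_{\rm rec}\le d$, and $\eta\ge1/3$.*

*Proof.* Let $\Delta=d^2/240$, and let $\delta$ be small in terms of $d$. On $\{0,1,2\}$ put $\pi(1)=\delta$, $\pi(2)=\Delta\delta$, and
$$u(x)=\mathbf 1\{x=1\}-\delta,\qquad v(x)=\frac{\mathbf 1\{x=2\}}{\Delta\delta}-1,$$
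$$M(x,y)=\pi(y)\Big(1+\frac{u(x)v(y)+v(x)u(y)}2\Big).$$
Since $u$ and $v$ have mean zero and $u(x)v(y)\ge-1$, this is a reversible kernel. As $\delta\to0$, we have $M(1,2)\to1/2$ and $M(2,1)\to1/(2\Delta)$. All other transitions into $\{1,2\}$ have probability $O(\delta)$.

For $U=\mathbf 1\{X=1\}$ we have $I(U)\sim\delta\log(1/\delta)$ and $I(U;X')\ge(\frac12-o(1))\,\delta\log(1/\delta)$. Hence $\eta\ge1/3$.

To bound $\theta$, let $\varphi(z)=(1+z)\log(1+z)-z$. Given any $U$, let $\bar u$ and $\bar v$ be independent, with the laws of $\mathbb E[u(X)|U]$ and $\mathbb E[v(X)|U]$. By convexity and non-negativity of $\varphi$,
$$B(U,U)\le\mathbb E\,\varphi(\bar u\bar v),\qquad I(U)\ge\Delta\delta\,\mathbb E\,\varphi(\bar v).$$
If $\bar u\in[0,1]$, then $\varphi(\bar u\bar v)\le\bar u\,\varphi(\bar v)$, and $\mathbb E\max(\bar u,0)\le\delta$. If $\bar u\in[-\delta,0]$, then $\varphi(\bar u\bar v)\le\delta^2\bar v^2\le\delta\varphi(\bar v)$. Here we used $\varphi(z)\le z^2$, and that $\varphi''\ge\Delta\delta\ge2\delta$ on the range of $\bar v$. Thus $B(U,U)\le2\delta\,\mathbb E\varphi(\bar v)$, and $\theta\le2/\Delta$.

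For reconstruction, fix an even level and mark its vertices of spin $1$. Working upward through the even levels, mark a vertex if at least two of its children have a marked child. We claim that a vertex is marked with probability at least $1/2$ given spin $1$, and with probability at most $\delta$ given any other spin. Assume this holds two levels below.

Given a spin other than $1$, each grandchild is marked with probability $O(\delta)$. The subtrees of the children are conditionally independent, so the vertex is marked with probability $O(\delta^2)\le\delta$.

Given spin $1$, each child independently has a marked child with probability at least
$$\frac13\Big(1-\Big(1-\frac1{5\Delta}\Big)^d\Big)\ge\frac d{30\Delta}=\frac8d .$$
By Chebyshev's inequality, at least two children do so with probability greater than $1/2$. This proves the claim, and the mark of the root gives reconstruction. ∎

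**The second eigenvalue.** Let $q>3$ be prime. On $\mathbb F_q^2$, let $M$ add $(s,s^3)$ with $s$ uniform in $\mathbb F_q$. By Weil's bound, all non-trivial eigenvalues have absolute value at most $2/\sqrt q$. So the Kesten–Stigum condition requires $d>q/4$. However, $I(X;X')=\log q$ and $H(X)=2\log q$. Thus $\theta\ge1/2$, and $d_{\rm rec}\le4$ by (2).
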